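\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Sb}{\mathfrak{S}^{\mathrm b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\md}{\mathrm{d}}
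\newcommand{\vd}{\,\mathrm{d}}
\newcommand{\tr}{\top}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\isum}{\sum\nolimits_i}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A complete hierarchy of explicit solvability conditions for indefinite linear quadratic stochastic control problems and stochastic Riccati equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stochastic Riccati equation (SRE) of a linear quadratic control problem with random coefficients and indefinite weights is known to be solvable when it has a strict subsolution, or equivalently when the cost is uniformly convex. Neither property can be read off from the data. We characterize both by means of linear equations alone. From the first $2m+1$ members of a recursive sequence of linear backward stochastic differential equations we form a pointwise matrix inequality. We prove that it determines the convexity margin of the cost with an error of at most $(10\ln(2n+1)/m)^2$ times the spectral width of the cost, where $n$ is the dimension of the state. This factor depends on nothing else, and its order is optimal. As a result we obtain explicit necessary and sufficient conditions for well-posedness and for uniform convexity, together with a formula for the solution of the SRE.
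\end{abstract}

\noindent\textbf{Key words.} linear quadratic stochastic control, stochastic Riccati equation, backward stochastic differential equation, solvability condition, moment problem

\smallskip
\noindent\textbf{AMS subject classifications.} 60H10, 49N10, 93E20

\section{Introduction}

In the stochastic linear quadratic (SLQ) control problem studied here, the cost
\begin{equation}\label{cost}
J(t,\xi;u)=\E\Big\{x(T)^\tr Hx(T)+\int_t^T\big(x^\tr Qx+2u^\tr Sx+u^\tr Ru\big)\vd s\Big\}
\end{equation}
is minimized over square-integrable adapted controls $u$ with values in $\R^k$. The $\R^n$-valued state obeys
\begin{equation}\label{state}
\md x=(Ax+Bu)\vd s+\isum(C_ix+D_iu)\vd w^i,\qquad x(t)=\xi .
\end{equation}
The Wiener process $w$ has dimension $d$, and $\isum$ runs over $i=1,\dots,d$. All the data may be random, and no sign is imposed on the symmetric weights $Q$, $R$ and $H$.

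Bismut~\cite{Bis} attached to this problem a matrix-valued quadratic backward stochastic differential equation (BSDE), the stochastic Riccati equation (SRE) recalled in Problem~\ref{p:sre} below. Tang~\cite{Tang} solved it for definite weights. Chen, Li and Zhou~\cite{CLZ} found that the noise can compensate for a negative $R$, though only up to a point. This raised the question of which indefinite data are admissible.

Special classes were treated in~\cite{HZ,QZ}. Du~\cite{Du} formulated the question as the search for a structure condition on the data, and asked in particular how negative $R$ may be. He showed that a strict subsolution of the SRE ensures its solvability, and he used scalar subsolutions to obtain explicit criteria, which are sufficient but in general not necessary. Sun, Xiong and Yong~\cite{SXY} then proved solvability whenever the cost is uniformly convex in $u$. Recent work treats jumps~\cite{DWXZ} and degenerate costs~\cite{ZYM}. These results leave the hypothesis implicit. Uniform convexity is an inequality over all controls, while a subsolution is an unknown process that has to be found. The latter is true also of the linear matrix inequalities used for deterministic data~\cite{RCMZ}.

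In this paper we give necessary and sufficient conditions that involve neither a test control nor an unknown process. We solve \emph{linear} BSDEs for matrix processes $M_0,M_1,M_2,\dots$, one after another, and arrange $M_0,\dots,M_{2m}$ in a symmetric matrix $\bL_m(\mu)$ that is affine in a real parameter $\mu$. We prove that the problem is well-posed if and only if $\bL_m(0)\ge0$ for all $m$. We also prove that the cost is uniformly convex if and only if, for some $m$ and some numbers $0<a\le b$,
\begin{equation}\label{intro}
\bL_m(a)\ge0\ge\bL_m(b)\quad\text{almost everywhere},\qquad
\frac{a}{a+b}>\Big(\frac{10\ln(2n+1)}{m}\Big)^2 .
\end{equation}
Both statements follow from one error estimate (Theorem~\ref{t:main}), whose order is optimal (Theorem~\ref{t:sharp}). To our knowledge the estimate is new even for deterministic systems.

The process $M_0$ is Peng's second-order adjoint process~\cite{Peng}, and the corner block of $\bL_m(0)\ge0$ is the familiar necessary condition $R+\isum D_i^\tr M_0D_i\ge0$. The remaining blocks perform, at each $(t,\omega)$, a Rayleigh--Ritz test on a Krylov space of the Hessian of the cost. Such tests naturally give necessary conditions, just as power iteration bounds a system norm from one side only (cf.~\cite{BAS}). The difficulty is sufficiency: the Hessian is not compact, and each test sees only finitely many directions.

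Our estimate has the form of the Kuczy\'nski--Wo\'zniakowski bound for the Lanczos method with a random start~\cite{KW}. Here the starting vectors are prescribed, the space is infinite-dimensional, and the state dimension replaces the size of the matrix. Local tests with guaranteed error are also known for band operators~\cite{CCL}, but the Hessian is not banded. The key step, Lemma~\ref{l:key}, borrows two ideas from harmonic analysis. One is the paraproduct decomposition of Nazarov, Treil and Volberg~\cite{NTV}. The other is the Bellman function with a parameter from the matrix Carleson embedding theorem of Culiuc and Treil~\cite{CT}, which goes back to~\cite{NPTV}. We apply them to the optimal closed loop of a nearly critical problem.

Section~2 fixes the notation and defines $\bL_m$. Section~3 states the results, with remarks and an example. All proofs are in Section~4.

\section{Preliminaries}

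Let $(\F_t)$ be the augmented filtration of $w$ on a complete probability space, and write $\E_t=\E[\,\cdot\,|\F_t]$. We denote by $\cH^p$ the predictable matrix-valued processes in $L^p([0,T]\times\Omega)$, and ``a.e.'' refers to $\md t\times\md\mathbb P$. Symmetric matrices are ordered as quadratic forms, and $K\gg0$ means that $K\ge\delta I$ a.e.\ for some $\delta>0$.

\begin{assumption}
Throughout, $A,B,C_i,D_i,Q,S,R\in\cH^\infty$, the matrix $H$ is bounded and $\F_T$-measurable, and $Q,R,H$ are symmetric.
\end{assumption}

As in~\cite{Du}, let $\Sb$ be the set of bounded continuous symmetric $n\times n$ processes $P$ such that $\md P=\mathring P\vd t+\isum\breve P_i\vd w^i$ with $\mathring P\in\cH^1$ and $\breve P_i\in\cH^2$. Define the linear maps
\begin{gather*}
\cA[P]=\mathring P+A^\tr P+PA+\isum\big(C_i^\tr PC_i+C_i^\tr\breve P_i+\breve P_iC_i\big),\\
\cB[P]=B^\tr P+\isum D_i^\tr(PC_i+\breve P_i),\qquad \cD[P]=\isum D_i^\tr PD_i .
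\end{gather*}
If $(x,u)$ and $(x',u')$ both satisfy \eqref{state}, It\^o's formula shows that the drift of $x'^\tr Px$ is
\begin{equation}\label{ito}
x'^\tr\cA[P]x+u'^\tr\cB[P]x+x'^\tr\cB[P]^\tr u+u'^\tr\cD[P]u .
\end{equation}

Let $\U$ be the Hilbert space of controls in $\cH^2$, with inner product $\ip{\cdot}{\cdot}$ and norm $\|\cdot\|$. Let $\U_t$ be the subspace of controls that vanish before $t$. For $\xi\in L^2(\F_t;\R^n)$ and $u\in\U_t$ we have
\begin{equation}\label{expand}
J(t,\xi;u)=J(t,\xi;0)+2\ip{g_{t,\xi}}{u}+\ip{N_tu}{u},
\end{equation}
where $g_{t,\xi}\in\U_t$ is linear in $\xi$ and $N_t$ is bounded and self-adjoint on $\U_t$. Each $N_t$ is the compression to $\U_t$ of $N:=N_0$. Put
\[
\la^-=\inf_{\|u\|=1}J(0,0;u),\qquad \la^+=\sup_{\|u\|=1}J(0,0;u).
\]
Thus the spectrum of every $N_t$ lies in $[\la^-,\la^+]$.

\begin{problem}[SLQ problem]
Minimize $J(0,\xi;u)$ over $u\in\U$. The problem is \emph{well-posed} if $\inf_uJ(0,0;u)>-\infty$, which by homogeneity means $\la^-\ge0$. The cost is \emph{uniformly convex} if $\la^->0$.
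\end{problem}

Replacing $R$ by $R-\mu I$ lowers $\la^-$ by $\mu$. So $\la^-$ is exactly the amount by which $R$ can be decreased before well-posedness is lost.

\begin{problem}[SRE]\label{p:sre}
Find $P\in\Sb$ such that $K:=R+\cD[P]>0$ a.e.\ and
\begin{equation}\label{sre}
\cA[P]+Q=(S+\cB[P])^\tr K^{-1}(S+\cB[P]),\qquad P(T)=H .
\end{equation}
Following~\cite{Du}, we call $P\in\Sb$ a \emph{subsolution} if $K>0$ a.e., $P(T)\le H$, and the first relation in \eqref{sre} holds with ``$\ge$''.
\end{problem}

Let $P$ be a solution and put $\Theta=-K^{-1}(S+\cB[P])$. Completing the square in \eqref{ito} and localizing, one obtains
\begin{equation}\label{square}
J(t,\xi;u)=\E\,\xi^\tr P(t)\xi+\E\int_t^Tv^\tr Kv\vd s,\qquad v:=u-\Theta x .
\end{equation}
For a subsolution the same holds with ``$\ge$''. In both cases $\la^-\ge0$. In the other direction we use the following result. It is proved in~\cite[Theorem~6.1]{SXY} for $d=1$, and the last section of that paper gives its form for general $d$.

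\begin{theorem}[Sun, Xiong and Yong]\label{t:sxy}
If $\la^->0$, the SRE has a solution $P\in\Sb$ with $K\gg0$, and for each initial state the optimal control $u^*\in\U$ and its state $x^*$ satisfy $u^*=\Theta x^*$.
\end{theorem}

We now introduce the objects in which our conditions are expressed.

\begin{definition}\label{d:M}
Let $M_0\in\Sb$ solve $\cA[M_0]+Q=0$ with $M_0(T)=H$, and put $S_0=S+\cB[M_0]$ and $K_0=R+\cD[M_0]$. For $j=1,2,\dots$ put
\[
\Gamma_j=S_{j-1}+\sum_{p=1}^{j-1}K_{j-1-p}\Gamma_p ,
\]
let $M_j\in\Sb$ solve the linear BSDE
\begin{equation}\label{Mj}
\cA[M_j]+\sum_{p=1}^{j}S_{j-p}^\tr\Gamma_p=0,\qquad M_j(T)=0,
\end{equation}
and put $S_j=\cB[M_j]$ and $K_j=\cD[M_j]$.
\end{definition}

For instance, the sources for $M_1$ and $M_2$ are $S_0^\tr S_0$ and $S_0^\tr K_0S_0+S_0^\tr S_1+S_1^\tr S_0$. All these equations are uniquely solvable for arbitrary data (Lemma~\ref{l:mom}), and they share the same linear part.

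\begin{definition}
For $m\ge1$ and $\mu\in\R$, let $\bb_m=(M_1,\dots,M_m)$, let $\bH_m(\mu)$ be the block Hankel matrix $(M_{p+q+2}-\mu M_{p+q+1})_{p,q=0}^{m-1}$, and let
\[
\bL_m(\mu)=\begin{pmatrix}
K_0-\mu I&D_1^\tr\bb_m&\cdots&D_d^\tr\bb_m\\
\bb_m^\tr D_1&\bH_m(\mu)&&0\\
\vdots&&\ddots&\\
\bb_m^\tr D_d&0&&\bH_m(\mu)
\end{pmatrix}.
\]
Define $\la_m^-=\sup\{\mu:\bL_m(\mu)\ge0\text{ a.e.}\}$ and $\la_m^+=\inf\{\mu:\bL_m(\mu)\le0\text{ a.e.}\}$.
\end{definition}

\section{Results}

We write
\[
\eps_m=\Big(\frac{10\ln(2n+1)}{m}\Big)^2 .
\]

\begin{theorem}\label{t:main}
For all data and all $m\ge1$,
\begin{equation}\label{main}
0\le\la_m^--\la^-\le\eps_m(\la^+-\la^-),\qquad 0\le\la^+-\la_m^+\le\eps_m(\la^+-\la^-).
\end{equation}
In particular, if $\eps_m<1/2$, then
\begin{equation}\label{encl}
\frac{(1-\eps_m)\la_m^--\eps_m\la_m^+}{1-2\eps_m}\le\la^-\le\la_m^- .
\end{equation}
\end{theorem}

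Both bounds in \eqref{encl} are computed from $M_0,\dots,M_{2m}$, and both tend to $\la^-$. They therefore determine how negative $R$ may be. The solvability conditions are as follows.

\begin{theorem}\label{t:cond}
\emph{(i)} The SLQ problem is well-posed if and only if $\bL_m(0)\ge0$ a.e.\ for every $m$. If this fails for some $m$, the SRE has no solution in $\Sb$.

\emph{(ii)} The following are equivalent:
\begin{itemize}
\item[\emph{(a)}] the cost is uniformly convex;
\item[\emph{(b)}] for some $\delta>0$, the SRE with $R-\delta I$ in place of $R$ has a subsolution;
\item[\emph{(c)}] condition \eqref{intro} holds for some $m$ and some $0<a\le b$.
\end{itemize}
In that case \eqref{intro} can be satisfied for every $m>10\ln(2n+1)\sqrt{1+\la^+/\la^-}$.

\emph{(iii)} Under these conditions the SRE has a solution $P$ that yields the optimal feedback. With $\dagger$ denoting the Moore--Penrose inverse, $P$ is the uniform limit of $P_m=M_0-\bb_m\bH_m(0)^\dagger\bb_m^\tr$, and
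\[
0\le P_m-P\le4\bigg(\frac{\sqrt{\la^+}-\sqrt{\la^-}}{\sqrt{\la^+}+\sqrt{\la^-}}\bigg)^{2m}(M_0-P).
\]
\end{theorem}

The constant $10$ has not been optimized. The order of $\eps_m$, however, cannot be improved.

\begin{theorem}\label{t:sharp}
Let $\ln n\ge32$ and $\ln n\le m\le n^{1/14}$. There are constant deterministic data with state dimension $n$ and $C_i=D_i=0$ for which
\[
\la_m^--\la^-\ge\frac1{200}\Big(\frac{\ln n}{m}\Big)^2(\la^+-\la^-)>0 .
\]
\end{theorem}

\begin{remark}
Condition (b) is the hypothesis of the main existence theorem in~\cite{Du}, and (a) is that of~\cite{SXY}. Their equivalence is immediate from those papers; what is new is (c). Whenever $\la^-\ne0$, one finite level of the hierarchy decides whether the SRE has a bounded solution. We do not decide this at the threshold $\la^-=0$, where both answers occur already for $B=D_i=0$.
\end{remark}

\begin{remark}
Suppose that $J$ is the squared $L^2$ norm of an output of \eqref{state}. Then $\la^-\ge0$, and $\la^+$ is the square of the $L^2$ gain of the system. If $\eps_m<1$, \eqref{main} gives $\la_m^+\le\la^+\le\la_m^+/(1-\eps_m)$. Hence $O(\delta^{-1/2}\ln(2n))$ linear equations determine the gain to relative accuracy $\delta$, whatever the horizon and the coefficients.
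\end{remark}

\begin{remark}
The conditions can be written in closed form for some models with random data. Let $A,B,C_i,D_i$ be constant, let $Q,S,R$ be trigonometric polynomials in $w_t$, and let $H$ be one in $w_T$. Then each $M_j$ is a trigonometric polynomial in $w_t$, whose coefficients solve linear ordinary differential equations with constant coefficients. The SRE itself is then a nonlinear parabolic system.
\end{remark}

\begin{example}
Take $n=k=d=1$, $B=D_1=H=T=1$, and let the other data vanish. The threshold $\la^-\approx0.15859$ is known~\cite{CLZ,Du}. With $\tau=1-t$ we find $M_0=K_0=1$, $M_1=\tau$ and $M_2=\tau+\tau^2$, so
\[
\bL_1(\mu)=\begin{pmatrix}1-\mu&\tau\\ \tau&\tau(1+\tau-\mu)\end{pmatrix}.
\]
The classical condition $K_0\ge\mu$ gives only $\la^-\le1$. The first level gives $\la_1^-=(3-\sqrt5)/2\approx0.382$.
\end{example}

\section{Proofs}

\subsection{Auxiliary lemmas}

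We first identify the $M_j$ as moments of the Hessian.

\begin{lemma}\label{l:mom}
The processes $M_j$ are well defined. For $t<T$, $\xi\in L^2(\F_t;\R^n)$ and $j\ge1$,
\begin{equation}\label{mom}
\E\,\xi^\tr M_0(t)\xi=J(t,\xi;0),\qquad \E\,\xi^\tr M_j(t)\xi=\ip{N_t^{j-1}g_{t,\xi}}{g_{t,\xi}} .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathfrak B$ be the class of predictable $G$ for which $\E_t\int_t^T|G|^2\vd s$ is bounded uniformly in $(t,\omega)$. For such $G$, the energy inequality~\cite{Kaz} bounds $\E_t(\int_t^T|G|^2\vd s)^2$ as well. Integration by parts against the running maximum of $|x|^2$ gives
\begin{equation}\label{bmo}
\E\int_0^T|G|^2|x|^2\vd s\le c\,\E\sup_s|x(s)|^2
\end{equation}
for every continuous adapted $x$.

Let $F$ be symmetric and a finite sum of products of two members of $\mathfrak B$. Then $\int_0^T|F|\vd s\in L^2$. So the linear BSDE $\cA[M]+F=0$ with a bounded symmetric terminal value has a unique square-integrable solution, namely
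\[
M(t)=\E_t\Big[\Phi(T)^\tr M(T)\Phi(T)+\int_t^T\Phi^\tr F\Phi\vd s\Big].
\]
Here $\Phi$ is the fundamental matrix of \eqref{state} with $u=0$ and $\Phi(t)=I$. The conditional Cauchy--Schwarz inequality shows that $M$ is bounded. It\^o's formula for $|M|^2$ then gives $\breve M_i\in\mathfrak B$.

Introduce the formal power series in $z^{-1}$
\[
\mathsf P=\sum_{j\ge0}M_jz^{-j},\quad \mathsf S=\sum_{j\ge0}S_jz^{-j},\quad
\mathsf K=\sum_{j\ge0}K_jz^{-j},\quad \mathsf G=\sum_{j\ge1}\Gamma_jz^{-j}.
\]
Definition~\ref{d:M} says that
\begin{equation}\label{formal}
z\mathsf G=\mathsf S+\mathsf K\mathsf G,\qquad \cA[\mathsf P]+Q+\mathsf S^\tr\mathsf G=0,\qquad \mathsf P(T)=H .
\end{equation}
Order by order, $\mathsf S^\tr\mathsf G=\mathsf S^\tr(z-\mathsf K)^{-1}\mathsf S$ is symmetric. By induction, all $M_j$ exist, all $K_j$ are bounded, and $S_j,\Gamma_j\in\mathfrak B$.

Let $x_0$ be the state starting from $(t,\xi)$ with zero control. For $j\ge1$ put $u_j=\sum_{p=1}^j\Gamma_px_{j-p}$, and let $x_j$ be the state starting from $(t,0)$ with control $u_j$. By \eqref{bmo}, $u_j\in\U_t$. The series $\mathsf x=\sum_{j\ge0}x_jz^{-j}$ and $\mathsf u=\sum_{j\ge1}u_jz^{-j}$ satisfy $\mathsf u=\mathsf G\mathsf x$.

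Take any $u'\in\U_t$ and $\xi'\in L^2(\F_t;\R^n)$, with state $x'$. Let $\mathfrak J$ be the symmetric bilinear form of $J(t,\cdot\,;\cdot)$. Apply \eqref{ito} to each coefficient of $x'^\tr\mathsf P\mathsf x$. These coefficients are dominated by integrable random variables and have integrable drifts by \eqref{bmo}, so we may take expectations. Using \eqref{formal} we get
\begin{align*}
\mathfrak J\big((\xi',u'),(\xi,\mathsf u)\big)-\E\,\xi'^\tr\mathsf P(t)\xi
&=\E\int_t^T\Big\{x'^\tr\big(\cA[\mathsf P]+Q+\mathsf S^\tr\mathsf G\big)\mathsf x+u'^\tr(\mathsf S+\mathsf K\mathsf G)\mathsf x\Big\}\vd s\\
&=z\ip{u'}{\mathsf u}.
\end{align*}
Now compare coefficients by means of \eqref{expand}. The choice $\xi'=0$ gives $u_1=g_{t,\xi}$ and $u_{j+1}=N_tu_j$. The choice $u'=0$, $\xi'=\xi$ then gives \eqref{mom}.
\end{proof}

Suppose that $\la^->0$, and take $P$, $K$ and $\Theta$ from Theorem~\ref{t:sxy}. Since $\Theta$ is pathwise square-integrable, the equation
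\[
\md X=(A+B\Theta)X\vd t+\isum(C_i+D_i\Theta)X\vd w^i,\qquad X(0)=I,
\]
has a unique solution, and $X^{-1}$ exists and is continuous (see~\cite[Section~4.1]{Du}). The columns of $U:=\Theta X$ are optimal controls. Hence $U\in\cH^2$ and $\E\sup|X|^2<\infty$.

\begin{lemma}\label{l:nu}
\emph{(i)} Almost surely, for every $t$ there is a unique measure $\nu=\nu_{t,\omega}$ on $[\la^-,\la^+]$, with values in the positive semidefinite $n\times n$ matrices, such that $M_j=\int\la^{j-1}\vd\nu$ for all $j\ge1$. For continuous $\varphi$, the process $\nu[\varphi]:=\int\varphi\vd\nu$ is bounded, continuous and adapted, and
\begin{equation}\label{calc}
\E\,\xi^\tr\nu[\varphi](t)\,\xi=\ip{\varphi(N_t)g_{t,\xi}}{g_{t,\xi}} .
\end{equation}

\emph{(ii)} If $\la^->0$, then $P=M_0-\nu[\la^{-1}]$. Moreover, for bounded $\F_t$-measurable $\eta$,
\begin{equation}\label{tail}
U\eta\,\one_{[t,T]}=-N_t^{-1}g_{t,X(t)\eta}.
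\end{equation}
\end{lemma}

\begin{proof}
(i) For a polynomial $p$, define $\nu[p]$ from the $M_j$ by linearity. Then \eqref{calc} holds for $p$, by \eqref{mom}. If $p\ge0$ on $[\la^-,\la^+]$, it follows that $\nu[p](t)\ge0$ a.s., because $\xi$ is arbitrary. By continuity in $t$ and approximation by polynomials with rational coefficients, one null set serves for all $t$ and all such $p$. Consequently $\pm\nu[p]\le M_1\max|p|$ for every polynomial $p$. The Weierstrass and Riesz theorems complete the proof.

(ii) For the initial state $\xi=X(t)\eta$, the control $U\eta$ on $[t,T]$ has state $X\eta$, and $v=0$ in \eqref{square}. So this control is optimal, with cost $\E\,\xi^\tr P(t)\xi$. By \eqref{expand} the minimizer is $-N_t^{-1}g_{t,\xi}$, and by \eqref{mom} and \eqref{calc} the minimum is $\E\,\xi^\tr(M_0-\nu[\la^{-1}])(t)\xi$. As $\eta$ is arbitrary and $X(t)$ is invertible, the assertions follow.
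\end{proof}

Next we interpret $\bL_m$. Fix $(t,\omega)$. Let $L^2(\nu)$ be the Hilbert space obtained from the continuous $\R^n$-valued functions $\pi$ with the seminorm $(\int\pi^\tr\md\nu\,\pi)^{1/2}$. On $\mathfrak h=\R^k\oplus L^2(\nu)^d$, with inner product $(\cdot,\cdot)$, define the bounded self-adjoint operator
\[
\cN(a;\pi_1,\dots,\pi_d)=\Big(K_0a+\isum D_i^\tr\!\int\md\nu\,\pi_i\,;\ D_1a+\la\pi_1,\ \dots,\ D_da+\la\pi_d\Big).
\]
Let $\mathfrak h_m$ consist of the elements whose $\pi_i$ are polynomials of degree less than $m$. Thus $\mathfrak h_0=\R^k$ and $\cN\mathfrak h_m\subset\mathfrak h_{m+1}$. For $h\in\mathfrak h_m$, the number $((\cN-\mu)h,h)$ is the quadratic form of $\bL_m(\mu)$ evaluated at $a$ and the coefficients of the $\pi_i$. Hence
\begin{equation}\label{ritz}
\bL_m(\mu)\ge0\iff((\cN-\mu)h,h)\ge0\quad\text{for all }h\in\mathfrak h_m,
\end{equation}
and likewise with ``$\le$''.

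\begin{lemma}\label{l:loc}
\emph{(i)} Let $c\ne0$ and $z\in\R$. If $J$ is replaced by $c(J-z\|u\|^2)$, then $N$ becomes $c(N-z)$, and $\cN$ becomes $c(\cN-z)$ up to a unitary map that preserves every $\mathfrak h_m$.

\emph{(ii)} We have $\la^-\le\cN\le\la^+$ a.e., and $\la^-\le\la_m^-\le\la_m^+\le\la^+$.
\end{lemma}

\begin{proof}
(i) The new gradient is $cg_{t,\xi}$, and the new $K_0$ is $c(K_0-zI)$. By \eqref{calc}, the new measure is $c^2$ times the image of $\nu$ under $\la\mapsto c(\la-z)$. The unitary map keeps $a$ and sends $\pi_i$ to $c^{-1}\pi_i(z+\,\cdot\,/c)$.

(ii) By (i), it suffices for the first claim to show that $\cN\ge0$ a.e.\ when $\la^->0$. In that case Lemma~\ref{l:nu} gives $K=K_0-\cD[\nu[\la^{-1}]]$. Therefore
\[
(\cN h,h)=a^\tr Ka+\isum\int\la\,(\pi_i+\la^{-1}D_ia)^\tr\md\nu\,(\pi_i+\la^{-1}D_ia)\ge0 .
\]
The second claim follows from \eqref{ritz}.
\end{proof}

The next lemma is the main step. It passes from pointwise information to an inequality for all controls, at a cost that is polynomial in $n$.

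\begin{lemma}\label{l:key}
Let $\la^->0$, and put $W_1=\nu[\la^{-2}]$ and $W_2=\nu[\la^{-3}]$. If $\kappa>0$ is a constant such that
\begin{equation}\label{test}
I+\cD[W_1]\le\kappa K\quad\text{and}\quad W_2\le\kappa W_1\qquad\text{a.e.},
\end{equation}
then $1/\la^-\le(2n+1)^2\kappa$.
\end{lemma}

\begin{proof}
\emph{Step 1. A formula for $N^{-1}$.}
Let $u\in\U$, let $x$ be its state starting from $(0,0)$, and put $v=u-\Theta x$ and $\zeta=X^{-1}x$. By It\^o's formula and \eqref{square},
\begin{equation}\label{frame}
\md\zeta=\tilde Bv\vd t+\isum\tilde D_iv\vd w^i,\qquad u=v+U\zeta,\qquad \ip{Nu}{u}=\E\int_0^Tv^\tr Kv\vd t,
\end{equation}
where $\tilde D_i=X^{-1}D_i$ and $\tilde B=X^{-1}\big(B-\isum(C_i+D_i\Theta)D_i\big)$. In particular $v\in\U$. Conversely, suppose that $v\in\U$ and that the solution $\zeta$ of the first equation with $\zeta(0)=0$ is bounded. Then $u=v+U\zeta$ belongs to $\U$, its state is $X\zeta$, and \eqref{frame} holds.

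For $f\in\U$ put $y(t)=\E_t\int_t^TU^\tr f\vd s$. Martingale representation gives $\md y=-U^\tr f\vd t+\isum y_i\vd w^i$. Define the pathwise square-integrable process
\[
\hat f=f+\tilde B^\tr y+\isum\tilde D_i^\tr y_i .
\]
The drift of $y^\tr\zeta$ is $v^\tr\hat f-u^\tr f$. Also $y$ is of class (D) and $y(T)=0$. So, whenever $\zeta$ is bounded and $v^\tr\hat f\in\cH^1$,
\begin{equation}\label{dual}
\ip{f}{u}=\E\int_0^Tv^\tr\hat f\vd t .
\end{equation}

Let $f\in\U_t$. Take $v=K^{-1}\hat f\,\one_{(t,\tau_j]}$, where $\tau_j$ is the first time after $t$ at which $|\zeta|+\int_t^{\cdot}|\hat f|^2\vd s$ reaches $j$, capped at $T$. Then $u\in\U_t$. The finite number $I_j=\E\int_t^{\tau_j}|K^{-1/2}\hat f|^2\vd s$ equals both $\ip fu$ and $\ip{N_tu}{u}$. By the Cauchy--Schwarz inequality, $I_j\le\ip{N_t^{-1}f}{f}$. Letting $j\to\infty$ gives
\begin{equation}\label{upper}
\E\int_t^T|K^{-1/2}\hat f|^2\vd s\le\ip{N_t^{-1}f}{f},\qquad f\in\U_t .
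\end{equation}
In particular $\hat f\in\U$ for every $f\in\U$.

Now let $u\in\U$ be arbitrary. Set $v$ equal to zero after the first time $\sigma_j$ at which $|\zeta|=j$, capped at $T$, and call the resulting control $u^j$. By \eqref{frame},
\[
\la^-\|u-u^j\|^2\le\E\int_{\sigma_j}^Tv^\tr Kv\vd t\to0 .
\]
Hence \eqref{dual} holds for all $f,u\in\U$. Choosing $u=N^{-1}f$ and using the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{lower}
\ip{N^{-1}f}{f}\le\|K^{-1/2}\hat f\|^2 .
\end{equation}

\emph{Step 2. The hypothesis in terms of $U$.}
Put $V(t)=\E_t\int_t^TU^\tr U\vd s$, so that $\md V=-U^\tr U\vd t+\isum V_i\vd w^i$. Define
\[
\Sigma=U+\tilde B^\tr V+\isum\tilde D_i^\tr V_i,\qquad Z(t)=\E_t\int_t^T\Sigma^\tr K^{-1}\Sigma\vd s .
\]
The columns of $\Sigma$ arise from those of $U$ under $f\mapsto\hat f$, so $\Sigma\in\cH^2$. Let $\eta$ be bounded and $\F_t$-measurable, and let $f=U\eta\one_{[t,T]}$ and $\xi=X(t)\eta$. On $[t,T]$ we have $y=V\eta$ and $\hat f=\Sigma\eta$. By \eqref{tail}, \eqref{calc} and \eqref{upper},
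\[
\E\,\eta^\tr V(t)\eta=\|f\|^2=\E\,\xi^\tr W_1(t)\xi,\qquad
\E\,\eta^\tr Z(t)\eta\le\ip{N_t^{-1}f}{f}=\E\,\xi^\tr W_2(t)\xi .
\]
Thus $V=X^\tr W_1X$ and $Z\le X^\tr W_2X$. From \eqref{test} we conclude that
\begin{equation}\label{test2}
I+\isum\tilde D_i^\tr V\tilde D_i\le\kappa K,\qquad 0\le Z\le\kappa V\qquad\text{a.e.}
\end{equation}

\emph{Step 3. The embedding estimate.}
This step adapts the argument of~\cite{CT} to continuous time. Fix $f\in\U$ and $\delta>0$. For $s\ge0$ put
\[
V^s=\delta I+V+sZ,\qquad \eta^s=(V^s)^{-1}y,\qquad \phi^s=y^\tr\eta^s .
\]
Denote the Wiener integrands of $V^s$ by $V^s_i$. For $a\in\R^n$ we have $(a^\tr y(t))^2\le a^\tr V(t)a\;\E_t\int_t^T|f|^2\vd r$. Hence
\begin{equation}\label{range}
0\le\phi^s(t)\le\E_t\int_t^T|f|^2\vd r .
\end{equation}
By It\^o's formula, the drift of $\phi^s$ is
\[
-|f|^2+|f-U\eta^s|^2+s|K^{-1/2}\Sigma\eta^s|^2+\isum\big|(V^s)^{-1/2}(y_i-V_i^s\eta^s)\big|^2 .
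\]
Localizing and using \eqref{range}, we find
\begin{equation}\label{bell}
\|f-U\eta^s\|^2+s\|K^{-1/2}\Sigma\eta^s\|^2+\isum\big\|(V^s)^{-1/2}(y_i-V_i^s\eta^s)\big\|^2\le\|f\|^2 ,
\end{equation}
where all norms are those of $\cH^2$.

By \eqref{test2}, the matrix $G=\kappa^{-1}(V^0)^{-1}Z$ has its eigenvalues in $[0,1]$. For $0\le\theta<1$ let $G_\theta=(1-\theta)I+\theta G$ and $s=\theta/(\kappa(1-\theta))$. Then $0<\det G_\theta\le1$ and $\eta^s=(1-\theta)G_\theta^{-1}\eta^0$. With $\operatorname{adj}$ denoting the adjugate,
\[
q(\theta):=K^{-1/2}\Sigma\operatorname{adj}(G_\theta)\,\eta^0=\frac{\det G_\theta}{1-\theta}\,K^{-1/2}\Sigma\eta^s
\]
is a polynomial in $\theta$ of degree at most $n-1$. By \eqref{bell},
\[
\theta(1-\theta)\|q(\theta)\|^2\le\kappa\|f\|^2\qquad(0<\theta<1).
\]
By interpolation, the coefficients of $q$ belong to $\U$.

Schur's inequality~\cite[Section~5.1]{BE} states that a real polynomial $p$ of degree at most $n-1$ satisfies $\max_{[-1,1]}|p|\le n\max_{[-1,1]}\sqrt{1-r^2}\,|p(r)|$. Apply it to $\ip{q(\theta)}{q(0)}$ with $r=2\theta-1$. This gives
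\begin{equation}\label{carl}
\|K^{-1/2}\Sigma\eta^0\|=\|q(0)\|\le2n\sqrt\kappa\,\|f\| .
\end{equation}

\emph{Step 4. Conclusion.}
Write $\eta=\eta^0$. Since $y=V\eta+\delta\eta$,
\begin{equation}\label{split}
\hat f=\Sigma\eta+\Big[(f-U\eta)+\isum\tilde D_i^\tr(y_i-V_i\eta)\Big]+\delta\tilde B^\tr\eta .
\end{equation}
The bracket equals $\Xi e$, where
\[
\Xi=\big(I,\ \tilde D_1^\tr(V^0)^{1/2},\dots,\tilde D_d^\tr(V^0)^{1/2}\big)
\]
and $e$ is the column formed by $f-U\eta$ and the vectors $(V^0)^{-1/2}(y_i-V_i\eta)$. By \eqref{bell} with $s=0$, we have $\|e\|\le\|f\|$. By \eqref{test2}, we have $\Xi\Xi^\tr\le\kappa K+\delta\isum\tilde D_i^\tr\tilde D_i$. Moreover $|\delta\eta|^2\le\delta\phi^0$, so $\|\delta\eta\|^2\le\delta T\|f\|^2$ by \eqref{range}.

Let $E_c$ be the set of $(t,\omega)$ where $|\tilde B|+\isum|\tilde D_i|\le c$. For fixed $c$, the preceding bounds together with \eqref{carl} and \eqref{split} give
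\[
\|\one_{E_c}K^{-1/2}\hat f\|\le\Big(2n\sqrt\kappa+\sqrt{\kappa+O(\delta)}+O(\sqrt\delta)\Big)\|f\| .
\]
The left side does not depend on $\delta$. Let $\delta\to0$ and then $c\to\infty$. By \eqref{lower}, $\ip{N^{-1}f}{f}\le(2n+1)^2\kappa\|f\|^2$, which proves the lemma.
\end{proof}

The last lemma shows that a measure which passes the polynomial test has little mass near the origin.

\begin{lemma}\label{l:poly}
Put $\rho=2n+1$, and assume that $\eps:=\eps_m<1$. Let $\theta=(1.1\rho)^{-2}$ and $\gamma=\theta\eps/4$. Let $\sigma$ be a finite positive measure on $[0,1]$ such that $\int(\la-\eps)p^2\vd\sigma\ge0$ for all real polynomials $p$ of degree less than $m$. Then the integrals $I_r=\int(\la+\gamma)^{-r}\vd\sigma$ satisfy
\[
I_{r+1}\le\frac\theta\gamma\,I_r,\qquad r=1,2 .
\]
\end{lemma}

\begin{proof}
Since $\eps<1$ and $\rho\ge3$, we have $m\ge11$. Put $l=\lfloor(m-1)/3\rfloor$ and $L=2l+1$. Then $L\ge2m/3-1\ge0.57m$, so
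\[
\beta:=L\sqrt{\eps/2}\ge4\ln\rho .
\]
Let $q$ be the polynomial of degree $l$ defined by
\[
q(\la)=\frac{\sin L\varphi}{L\sin\varphi},\qquad \sin^2\varphi=\frac{\la-\eps}{1-\eps}.
\]
We use the test polynomial $p=q^3$, whose degree is less than $m$.

For $\la=\eps(1+h)\in[\eps,1]$ we have $\sin^2\varphi\ge\eps h$. Since $L^2\eps\ge6$, it follows that $q^2\le\min\{1,1/(6h)\}$. Hence
\[
(\la-\eps)(\la+\gamma)^2p^2\le\eps^3h(2+h)^2\min\{1,(6h)^{-3}\}\le\eps^3 .
\]
As $\la+\gamma\ge\eps$, this yields
\begin{equation}\label{right}
(\la-\eps)p^2\le\eps^{r+1}(\la+\gamma)^{-r}\quad\text{on }[\eps,1],\qquad r=1,2 .
\end{equation}

For $\la\in[0,\eps/2]$ we have $q=\sinh(L\psi)/(L\sinh\psi)$ with $\sinh\psi\ge\sqrt{\eps/2}$. This expression increases with $\psi$, and $\operatorname{arsinh}s\ge0.93s$ for $0\le s\le2^{-1/2}$. Therefore
\[
q\ge\frac{\sinh(0.93\beta)}{\beta}\ge\frac{\sinh(3.72\ln\rho)}{4\ln\rho}\ge2.2\rho=2\theta^{-1/2}.
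\]
For the last inequality, note that at $\rho=3$ its left side exceeds $6.7$, and that the ratio of its two sides increases for $\rho\ge3$.

Thus $p^2\ge64\theta^{-3}$ on $[0,\eps/2]$. The hypothesis and \eqref{right} give $32\eps\theta^{-3}\sigma([0,\eps/2])\le\eps^{r+1}I_r$. Since $\eps=4\gamma/\theta$, we get $\sigma([0,\eps/2])\le\frac12\theta\gamma^rI_r$ for $r=1,2$. Splitting $I_{r+1}$ at $\eps/2$, we conclude that
\[
I_{r+1}\le\gamma^{-r-1}\sigma([0,\eps/2])+\frac2\eps I_r\le\frac\theta\gamma I_r .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

By Lemma~\ref{l:loc}, only the upper bound for $\la_m^--\la^-$ needs proof. The bound for $\la^+-\la_m^+$ then follows on replacing $J$ by $-J$. By the same lemma, the bound is trivial if $\la^+=\la^-$ or $\eps_m\ge1$, and otherwise we may assume that $\la^-=0$ and $\la^+=1$.

Suppose that $\la_m^->\eps:=\eps_m$. Then $\bL_m(\eps)\ge0$ a.e. Take $\theta$ and $\gamma$ from Lemma~\ref{l:poly}, and consider the cost $J+\gamma\|u\|^2$, whose convexity margin is exactly $\gamma$. In terms of the measure $\nu$ of the original cost, the processes in Lemma~\ref{l:key} for the new cost are
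\[
K=K_0+\gamma I-\cD\big[\nu[(\la+\gamma)^{-1}]\big],\qquad W_1=\nu[(\la+\gamma)^{-2}],\qquad W_2=\nu[(\la+\gamma)^{-3}].
\]
We verify \eqref{test} with $\kappa=\theta/\gamma$. Fix $(t,\omega)$ at which $\bL_m(\eps)\ge0$ and $0\le\cN\le1$. Let $p$ denote an arbitrary real polynomial of degree less than $m$.

Let $\xi\in\R^n$. By \eqref{ritz} with $h=(0;p\xi,0,\dots,0)$, the measure $\sigma=\xi^\tr\nu\xi$ satisfies the hypothesis of Lemma~\ref{l:poly}. The case $r=2$ of that lemma gives $W_2\le\kappa W_1$.

Next let $a\in\R^k$, and let $\sigma$ be the spectral measure of $\cN$ at the vector $e=(Ka;0,\dots,0)\in\mathfrak h_0$. Since $p(\cN)e\in\mathfrak h_m$, this measure also satisfies the hypothesis. A direct computation shows that
\[
(\cN+\gamma)^{-1}e=\Big(a;\ -\frac{D_1a}{\la+\gamma},\dots,-\frac{D_da}{\la+\gamma}\Big).
\]
Hence $I_1=a^\tr Ka$ and $I_2=a^\tr(I+\cD[W_1])a$. The case $r=1$ gives $I+\cD[W_1]\le\kappa K$.

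Lemma~\ref{l:key} now yields
\[
\frac1\gamma\le(2n+1)^2\,\frac\theta\gamma=\frac1{1.21\,\gamma},
\]
a contradiction. This proves \eqref{main}.

Finally, \eqref{main} says that $\la_m^-\le(1-\eps_m)\la^-+\eps_m\la^+$ and $\la_m^+\ge(1-\eps_m)\la^++\eps_m\la^-$. Eliminating $\la^+$ gives \eqref{encl}.\qed

\subsection{Proof of Theorem~\ref{t:cond}}

(i) If $\la^-\ge0$, then $\bL_m(0)\ge0$ a.e.\ by Lemma~\ref{l:loc} and \eqref{ritz}. Conversely, if $\bL_m(0)\ge0$ a.e.\ for all $m$, then $\la^-=\lim\la_m^-\ge0$ by Theorem~\ref{t:main}. A solution of the SRE in $\Sb$ forces $\la^-\ge0$, by \eqref{square}.

(ii) Statement (b) implies $\la^-\ge\delta$, by the inequality form of \eqref{square}. Statement (a) implies (b), by Theorem~\ref{t:sxy} applied with $R-\frac12\la^-I$ in place of $R$.

If (a) holds, then $a=\la^-$ and $b=\la^+$ satisfy \eqref{intro} as soon as $\eps_m<\la^-/(\la^-+\la^+)$. This is the stated bound on $m$. If (c) holds, then $\eps_m<1/2$, $a\le\la_m^-$ and $\la_m^+\le b$. So \eqref{encl} gives $(1-2\eps_m)\la^-\ge a-\eps_m(a+b)>0$.

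(iii) Take $P$ from Theorem~\ref{t:sxy}, so that $P=M_0-\nu[\la^{-1}]$. Fix $(t,\omega)$ and $\xi\in\R^n$. Let $\pi$ be an $\R^n$-valued polynomial of degree less than $m$, with coefficient vector $c\in\R^{mn}$. Then
\[
\xi^\tr M_0\xi+2\xi^\tr\bb_mc+c^\tr\bH_m(0)c=\xi^\tr P\xi+\int\la^{-1}(\xi+\la\pi)^\tr\md\nu\,(\xi+\la\pi).
\]
The left side is thus bounded below in $c$, and its minimum is $\xi^\tr P_m\xi$. Hence $P_m\ge P$.

Now take $\pi=p\xi$, where $1+\la p(\la)$ is the Chebyshev polynomial of degree $m$ for the interval $[\la^-,\la^+]$, normalized to equal $1$ at the origin. On that interval
\[
|1+\la p(\la)|\le2\bigg(\frac{\sqrt{\la^+}-\sqrt{\la^-}}{\sqrt{\la^+}+\sqrt{\la^-}}\bigg)^m .
\]
If $\la^+=\la^-$, take $p=-1/\la^-$ instead. The stated estimate follows.\qed

\subsection{Proof of Theorem~\ref{t:sharp}}

By Lemma~\ref{l:loc}(i), it suffices to prove the corresponding bound for $\la^+-\la_m^+$.

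\emph{Step 1. The data.}
Let $T=d=1$ and $\theta=(\ln n)/(4m)\le1/4$. Let $\alpha>0$ and an integer $l\ge m$ be parameters, and put $\alpha_j=4^j\alpha$. The control has components $u_0$ and $u_{j,p}$, where $1\le j\le n$ and $1\le p\le l$. The state equation is $\dot x_j=\alpha_j(u_0-x_j)$, and the cost is
\[
J=\E\int_t^1\Big\{\frac{e^\theta}{2}u_0^2+\frac1{\sqrt n}\sum_ju_{j,1}x_j+\sum_j\sum_{p<l}u_{j,p}u_{j,p+1}\Big\}\vd s .
\]
For zero initial state, $x_j=G_ju_0$, where $G_j$ is convolution with $\alpha_je^{-\alpha_js}$ on $[t,1]$. Each $G_j$ is a contraction of $L^2$.

Put $r_0=\|u_0\|$ and $r_p^2=\sum_j\|u_{j,p}\|^2$. Since $2r_pr_{p+1}\le e^{-\theta}r_p^2+e^\theta r_{p+1}^2$,
\[
|\ip{Nu}{u}|\le\frac{e^\theta}2r_0^2+\sum_{p=0}^{l-1}r_pr_{p+1}\le\cosh\theta\,\|u\|^2 .
\]
So $\|N_t\|\le\cosh\theta$ and $\la^+-\la^-\le3$. For the constant control $u_0=1$, $u_{j,p}=n^{-1/2}e^{-p\theta}$, the ratio $\ip{Nu}{u}/\|u\|^2$ tends to $\cosh\theta$ as $\alpha,l\to\infty$. We fix $\alpha$ and $l$ so large that
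\begin{equation}\label{top}
\la^+\ge1+\theta^2/2 .
\end{equation}

\emph{Step 2. The Krylov vectors.}
Fix $t<1$ and $\xi\in\R^n$, and write $g=g_{t,\xi}$. Its only nonzero components are $g_{j,1}=\xi_j\varphi_j/(2\sqrt n)$, where $\varphi_j(s)=e^{-\alpha_j(s-t)}$. Let $\iota_pg$ be the control that has these functions in the positions $(j,p+1)$ instead. Then
\[
2N_tg=\iota_1g+r,\qquad 2N_t\iota_pg=\iota_{p-1}g+\iota_{p+1}g\quad(1\le p\le l-2),
\]
where the only nonzero component of $r$ is the $u_0$-component $n^{-1/2}\sum_jG_j^*g_{j,1}$.

In $L^2(t,1)$ we have $2\alpha_j\|\varphi_j\|^2=1-e^{-2\alpha_j(1-t)}$, and therefore
\[
0\le G_j^*\varphi_j(s)=\tfrac12\varphi_j(s)\big(1-e^{-2\alpha_j(1-s)}\big)\le\tfrac12\sqrt{2\alpha_j}\,\varphi_j(s)\,\|\varphi_j\| .
\]
It follows that $0\le\ip{G_i^*\varphi_i}{G_j^*\varphi_j}\le2^{-1-|i-j|}\|\varphi_i\|\|\varphi_j\|$. Summing over $i$ and $j$ gives $\|r\|\le2n^{-1/2}\|g\|$.

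Let $\chi_p$ be the Chebyshev polynomials of the second kind, so that $\chi_{-1}=0$, $\chi_0=1$ and $\chi_{p+1}=2\la\chi_p-\chi_{p-1}$. By induction,
\begin{equation}\label{cheb}
\chi_p(N_t)g=\iota_pg+\chi_{p-1}(N_t)r\qquad(0\le p<m).
\end{equation}
For these $p$ we also have $\|\chi_{p-1}(N_t)\|\le\sinh(p\theta)/\sinh\theta\le me^{m\theta}=mn^{1/4}$.

\emph{Step 3. The bound for $\la_m^+$.}
Here $D_1=0$ and $K_0=R\le I$, and the $M_j$ are deterministic. So by \eqref{mom}, for $\mu\ge1$ we have $\bL_m(\mu)\le0$ provided that $\ip{N_th}{h}\le\mu\|h\|^2$ for all
\[
h=\sum_{p<m}\chi_p(N_t)g_{t,\xi^{(p)}},\qquad \xi^{(p)}\in\R^n .
\]
Write $h=h_0+h_1$, where $h_0=\sum_p\iota_pg_{t,\xi^{(p)}}$ is an orthogonal sum. By \eqref{cheb},
\[
\|h_1\|\le\gamma\|h_0\|,\qquad\gamma:=2m^{3/2}n^{-1/4}.
\]
The conditions $m\le n^{1/14}$ and $\ln n\ge32$ give $\gamma\le\theta^2/32<1/10$.

The $u_0$-component of $h_0$ vanishes, so $\ip{N_th_0}{h_0}=\ip{Rh_0}{h_0}\le\|h_0\|^2$. Since $\|N_t-1\|\le3$ and $\|h\|\ge(1-\gamma)\|h_0\|$,
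\[
\ip{(N_t-1)h}{h}\le3(2\gamma+\gamma^2)\|h_0\|^2\le8\gamma\|h\|^2\le\frac{\theta^2}4\|h\|^2 .
\]
Thus $\la_m^+\le1+\theta^2/4$. Together with \eqref{top} and $\la^+-\la^-\le3$, this gives
\[
\la^+-\la_m^+\ge\frac{\theta^2}4=\frac1{64}\Big(\frac{\ln n}m\Big)^2\ge\frac1{200}\Big(\frac{\ln n}m\Big)^2(\la^+-\la^-).
\]
Finally, $\la^+>\la^-$ because $\la^+>\la_m^+\ge\la^-$.\qed

\end{document}
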